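\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Longest-Queue-First Scheduling Is Asymptotically Throughput Optimal for Small Flows and Beats One Half for All Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Longest-Queue-First (LQF) scheduling is usually close to optimal in simulations. Yet its best general guarantee, under primary interference and in input-queued switches, is one half of the capacity region. Local pooling and its refinements cannot improve this figure. We show that the barrier disappears when the arrivals are independent Bernoulli processes and a tie between equal queues goes to the queue that grew to that length last. First, LQF is asymptotically throughput optimal for small flows. For every $\delta>0$ there is $\epsilon>0$ such that LQF is stable in every network, of any size and topology, whose node loads are at most $1-\delta$ and whose link rates are at most $\epsilon$. The accompanying queue-length bounds do not depend on the number of nodes. Second, with no restriction on the link rates, LQF stabilizes a fraction $1/2+c$ of the capacity region of every network, where $c>0$ is an absolute constant. Both results extend to links that use up to $r$ resources each, with $1/r$ in place of $1/2$.
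\end{abstract}

\begin{IEEEkeywords}
Longest Queue First, Greedy Maximal Matching, Stability, Local Pooling, Input-Queued Switch, First-Fit Coloring
\end{IEEEkeywords}

\section{Introduction}

A scheduler for a wireless network or a packet switch must choose, in every time slot, a set of links that do not interfere. Choosing the set of maximum total queue length stabilizes the whole interior of the capacity region $\Lambda$ \cite{TE92}, but this is too expensive for large systems. The Longest-Queue-First (LQF) policy, also called greedy maximal scheduling, scans the links from the longest queue to the shortest and takes each link that fits. How much throughput this shortcut loses has been studied for many years.

The main tool has been local pooling. Dimakis and Walrand introduced it as a sufficient condition for LQF to lose nothing \cite{DW06}. Joo, Lin and Shroff showed that LQF achieves $\sigma^*(G)\Lambda$, where $\sigma^*(G)$ is the local pooling factor of the interference graph, and that this factor is tight if the arrival process can be chosen adversarially \cite{JLS1,JLS2}. Li, Boyaci and Xia replaced the factor by a diagonal matrix $\Sigma^*(G)$ \cite{LBX1}, and then found the larger, non-convex regions $\Omega$, $\Delta_C$ and $\Delta_R$ \cite{LBX2}. Li and Negi gave a region that can be tested quickly \cite{LN10}.

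The basic case is primary interference, in which the schedules are matchings. It includes the input-queued switch. Here every maximal scheduler achieves one half of the capacity region \cite{DP00}. For LQF the fraction is at least $d/(2d-1)$ when the node degrees are at most $d$ \cite{JLS2}, and at least $2/3$ in switches with at most seven inputs \cite{B12}. In large networks none of this goes beyond one half. Indeed, there are switches in which all the regions above stop at load $1/2+o(1)$ (Section \ref{sec:example}). The queue separation argument of \cite{DW06} does use the randomness of the arrivals, but the region $\Delta_R$ that it produces has the same closure as $\Delta_C$ \cite{LBX2}. The gap between the guarantee and the observed performance, which already motivated \cite{JLS2}, has therefore remained.

This paper closes the gap when the individual flows are small, and narrows it for all flows. We take independent Bernoulli arrivals, and we break a tie in favor of the queue that grew to the tied length most recently. Under primary interference the results are as follows.

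\begin{itemize}
\item For every $\delta>0$ there is $\epsilon>0$ such that LQF is stable whenever all node loads are at most $1-\delta$ and all link rates are at most $\epsilon$ (Theorem \ref{thm:fine}). The constant $\epsilon$ does not depend on the network. In particular, the throughput of LQF tends to $100\%$ in any sequence of switches whose largest flow rate tends to zero, however non-uniform the traffic is. If the rates in an $N\times N$ switch are $O(1/N)$, the mean delay at any fixed load below one stays bounded as $N\to\infty$.
\item In the definition of $\Delta_C$, every link set that carries only such traffic can be ignored. This gives a larger stability region $\Delta_F$ (Theorem \ref{thm:deltaF}).
\item There is an absolute constant $c>0$ such that LQF stabilizes $(1/2+c)\Lambda$ in every network, with no condition on the individual rates (Corollary \ref{cor:half}). To our knowledge, this is the first guarantee above one half for LQF that holds in all switches.
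\end{itemize}

We prove these statements for links that use up to $r$ resources each. Two limitations should be kept in mind. The proof needs the stated tie-breaking rule, and it does not cover ties broken by a fresh random draw in each slot. Also, the constants $\epsilon$ and $c$ come from iterated exponentials and are far too small for practical use.

The idea of the proof is the following. A link waits only while one of its two nodes is busy. Adding the two probabilities gives the threshold $1/2$. If the nodes were busy independently, both would be free with probability at least $\delta^2$, and there would be no threshold below one. We cannot prove such independence for LQF in an arbitrary state. Instead, we give each packet a \emph{level}, namely its position in its queue on arrival, and examine two consecutive levels at a time. If all higher levels are deleted, the recent packets of these two levels are served by a local rule, and for this rule the independence holds approximately. Restoring a deleted packet disturbs a bounded number of typical packets. If $a_L$ is the rate of packets above level $L$, this leads to
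\[
a_L\le C\epsilon\,a_{L-1}+C\,a_{L+1},
\]
and for small $\epsilon$ the sequence $a_L$ must decay geometrically. The result for arbitrary rates follows because, at loads near $1/2$, a set of longest queues can grow only if all its flows are small.

The analysis of the local rule borrows from random greedy algorithms. Small codegrees are the hypothesis of Pippenger and Spencer \cite{PS89}. The tree-like exploration follows Spencer \cite{Sp95}, and the count of chains with monotone priorities is as in Nguyen and Onak \cite{NO08}. Online edge coloring was connected with switch scheduling in \cite{AMSZ03}, and approximate independence of the colors free at two nodes is central to \cite{KLSST22,DGS24}. Those papers color or pack a finite input by other algorithms, and do not treat priorities that depend on queue lengths. The fluid argument in Section \ref{sec:deltaF} extends the one in \cite{DW06,LBX2}.

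Section \ref{sec:prelim} gives the model, and Section \ref{sec:ff} studies the local rule. Sections \ref{sec:theta} and \ref{sec:deltaF} establish the stability regions $\Theta$ and $\Delta_F$. Section \ref{sec:example} compares them with the earlier regions on an example, and Section \ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

A network has a finite set $U$ of \emph{resources} and a finite set $V$ of \emph{links}. Each link uses at least one and at most $r$ resources, where $r\ge2$. We write $u\in l$ if link $l$ uses resource $u$. Two links \emph{meet} if they share a resource; in particular, a link meets itself. The interference graph $G$ joins distinct links that meet, and a schedule is an independent set of $G$. Primary interference is the case $r=2$, with the nodes as resources. In a switch, the resources are the input and output ports.

We use the notation of \cite{LBX2}. For $S\subseteq V$, let $M_S$ be the set of maximal schedules of the sub-network $S$, let $Co(M_S)$ be its convex hull, and let $[\lambda]_S$ be the restriction of a vector $\lambda$ to $S$. The all-ones vector is $e$. The capacity region $\Lambda$ consists of the non-negative vectors dominated by a point of $Co(M_V)$.

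In each slot $t\ge1$, link $l$ receives one packet with probability $\lambda_l\in(0,1)$, independently over links and slots. Links with no traffic are deleted. A schedule is then chosen, and each link in it serves one packet. Let $Q_l(t)$ be the queue length at the end of slot $t$, and let $\cF_t$ be the history up to then.

\begin{definition}
The \emph{load} and the \emph{granularity} of $\lambda$ are
\[
\rho(\lambda)=\max_{u}\sum_{l\ni u}\lambda_l,\qquad
\kappa(\lambda)=\max\Big\{\max_l\lambda_l,\ \max_{u\ne v}\sum_{l\ni u,v}\lambda_l\Big\}.
\]
\end{definition}

Every $\lambda\in\Lambda$ has $\rho(\lambda)\le1$. Under primary interference, with at most one link between two nodes, $\kappa(\lambda)$ is the largest link rate. We abbreviate the two quantities to $\rho$ and $\kappa$.

LQF scans the non-empty queues in decreasing order of length, and serves each link that meets no link already served. The definition of LQF in \cite{LBX2} leaves the tie-breaking rule open. We fix it as follows.

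\begin{definition}[Newest-first ties]
Among the queues of length $L$, the one that most recently grew from $L-1$ to $L$ is scanned first. Queues that did so in the same slot are put in a uniformly random order at that time, and keep this order.
\end{definition}

The rule can be implemented with one list per length, with insertions at the front. From now on, LQF means LQF with this rule.

\noindent{\bf Remark.} The proofs use an equivalent description in terms of packets. A packet that arrives at $l$ in slot $t$ gets the \emph{level} $Q_l(t-1)+1$ and an independent \emph{stamp}, uniform on $(t,t+1)$. A packet with a larger stamp is \emph{newer}. The packets present at time $0$ have levels $1,\dots,Q_l(0)$ and distinct stamps below $1$. In each slot, scan all waiting packets by decreasing level, and within a level from newest to oldest. Serve each packet that meets no packet already served, where packets meet if their links do. Only the top packet of a queue can be served, so this produces the LQF schedule. Thus LQF is a priority rule in which the priority of a packet never changes.

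The queue lengths, together with the order of the stamps within each level, form a countable Markov chain $X(t)$. Each state has finitely many successors, and the empty state can be reached from every state. The network is \emph{stable} if the empty state is reached in finite mean time from every state. The chain then has a unique stationary distribution. We use Foster's criterion in the form of \cite{MT94}: the network is stable if there are functions $\Psi\ge0$ and $n\ge1$ of the state such that
\begin{equation}\label{eq:foster}
\EE_x\Psi(X(n(x)))\le\Psi(x)-n(x)
\end{equation}
for all but finitely many states $x$.

\section{First-Fit Coloring with Small Rates}
\label{sec:ff}

Within one level, LQF assigns slots to packets in the way that the first-fit algorithm assigns colors to edges. In this section we study that assignment when it is not disturbed by higher levels.

\subsection{First-Fit and Chains}

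A \emph{cell} is a pair $(u,t)$ of a resource and a slot. A packet served in slot $t$ \emph{takes} the cells $(u,t)$ of all its resources. A link is \emph{free} of a set of cells in slot $t$ if none of its cells in that slot belongs to the set.

\begin{definition}
Let $P$ be a set of packets and $Y$ a set of cells, called the \emph{background}. \emph{First-fit} serves $p\in P$ in the earliest slot, at or after its arrival, in which none of its cells is in $Y$ or is taken by a newer packet of $P$. The \emph{delay} of $p$ is its service slot minus its arrival slot, and may be infinite. Given a \emph{deadline} $k$, a packet \emph{expires} if its delay is at least $k$. We let $\FF_k(P,Y)$ be the union of $Y$ and the cells taken by the packets that do not expire.
\end{definition}

The outcome for $p$ up to slot $t$ involves only the finitely many newer packets that arrive by $t$. So the definition makes sense even if the slots range over $\mathbb Z$.

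A \emph{chain} from a set $B$ of resources is a sequence of distinct packets in which the first uses a resource of $B$ and each later one meets its predecessor. It is \emph{ascending} if its stamps increase. It is a \emph{two-run chain} if it is the concatenation of two ascending sequences, either of which may be empty. The following properties follow directly from the definition.

\begin{itemize}
\item[(P1)] The outcome for $p$ up to slot $t$ is determined by the packets that arrive by $t$ and lie on ascending chains of packets newer than $p$ from the link of $p$, together with part of the background. This part consists of the cells $(w,t')$ such that $w$ is used by $p$ or by one of these packets, and $t'$ lies between the arrival of that packet and $t$.
\item[(P2)] If $p$ has delay at least $k$, then its link is not free of $\FF_k(P\setminus\{p\},Y)$ in any of the first $k$ slots of $p$. Indeed, a packet that blocks $p$ in these slots is newer, so it has delay below $k$ and is not affected by $p$.
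\end{itemize}

A \emph{two-class system} consists of disjoint sets of packets $P_1,P_2$ and deadlines $k_1,k_2$. Class 1 is served by first-fit with background $Y_0=\emptyset$, and class 2 with background $Y_1$, where
\[
Y_1=\FF_{k_1}(P_1,\emptyset),\qquad Y_2=\FF_{k_2}(P_2,Y_1).
\]
Put $\tau=k_1+k_2$. Applying (P1) to each class gives a third property.

\begin{itemize}
\item[(P3)] Whether $(u,t)\in Y_2$ is determined by the packets on two-run chains from $u$ within the slots $(t-\tau,t]$, and by their classes. Whether a class-2 packet that arrives in slot $t$ expires is determined in the same way by the two-run chains of other packets from its link within the slots $(t-\tau,t+\tau)$.
\end{itemize}

Now consider the LQF network during a window of slots $(s,s+n]$. Call a packet of the window \emph{shifted} if its link was served, or received a packet, in an earlier slot of the window. A packet on $l$ that is not shifted has level $Q_l(s)+1$.

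\begin{lemma}\label{lem:local}
For all $n\ge1$ and $\zeta>0$ there are $m$, $R$ and $\epsilon>0$, depending only on $r,n,\zeta$, with the following property. Suppose $\rho\le1$ and $\kappa\le\epsilon$. Let $B$ be a set of at most $r$ resources, and form chains from the packets of the window $(s,s+n]$. Given $\cF_s$, with probability at least $1-\zeta$:
\begin{itemize}
\item[(a)] there is no two-run chain of length $m$ from $B$;
\item[(b)] fewer than $R$ packets lie on chains of length at most $2m$ from $B$;
\item[(c)] no packet on a chain of length at most $m$ from $B$ is shifted.
\end{itemize}
The same holds if we also condition on the link and stamp of one packet of the window, and form the chains from the other packets.
\end{lemma}

The proof is in the Appendix. It rests on the following bounds for the expected numbers of chains of length $j$ from $B$:
\begin{equation}\label{eq:chains}
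\text{all: }(rn)^j,\qquad \text{ascending: }\frac{(rn)^j}{j!},\qquad \text{two-run: }\frac{(2rn)^j}{j!}.
\end{equation}

\subsection{Frozen Systems}

In a \emph{frozen system}, packets arrive in all slots $t\in\mathbb Z$ at the rates $\lambda$. Two disjoint sets of links $V_1,V_2$ are fixed, and $P_i$ consists of all packets on $V_i$. Such a two-class system is stationary in time. From here until the end of Section \ref{sec:theta}, we fix $\delta\in(0,1)$, assume $\rho\le1-\delta$, and put
\[
\gamma=\delta^r/2 .
\]

\begin{lemma}\label{lem:free}
If $\kappa$ is small enough in terms of $r,\delta,k_1,k_2$, then in every frozen system each link $l\in V$ is free of $Y_2$ in a given slot with probability at least $\frac78\delta^r$.
\end{lemma}

\begin{IEEEproof}
Let $E_u$ be the event $(u,0)\notin Y_2$. A packet takes at most one cell of $u$, so stationarity gives $\PP(E_u)\ge\delta$. Fix a small $\zeta>0$, and take $m$ from Lemma \ref{lem:local} for the window $(-\tau,0]$. Let $E_u'$ be the event $E_u$ computed from only those packets of the window that lie on chains of length at most $m$ from $u$. By (P3) and Lemma \ref{lem:local}(a), the events $E_u$ and $E'_u$ differ with probability at most $\zeta$.

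These packets can be found by a breadth-first search from $u$, which queries the arrivals on one link at a time. Let $B_u$ consist of $u$ and the resources of the packets found. Every queried link uses a resource of $B_u$. Suppose $w\ne u$ lies in $B_u$, and consider the first packet that uses $w$ on a chain from $u$. It also uses $u$ or one of the at most $r$ resources of its predecessor, all of which differ from $w$. Hence, by (\ref{eq:chains}),
\[
\PP(w\in B_u)\le\sum_{j=1}^m(r\tau)^{j-1}\,r\tau\kappa=O(\kappa),\qquad \EE|B_u|=O(1),
\]
with constants depending only on $r,\tau,m$.

Run the searches for the different $u\in l$ one after another, on independent copies of the arrivals. For $u\ne v$,
\[
\PP(B_u\cap B_v\ne\emptyset)\le\PP(u\in B_v)+\EE|B_v|\max_{w\ne u}\PP(w\in B_u)=O(\kappa).
\]
Build a single configuration by giving each link its arrivals in the first search that queries it, and fresh arrivals if none does. A link is chosen before its arrivals are seen, so this configuration has the correct law. If the sets $B_u$ are disjoint, a link queried by two searches carries no packet in either copy. All searches then give the same results in the single configuration as in their own copies. Therefore
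\[
\PP\Big(\bigcap_{u\in l}E_u\Big)\ge\prod_{u\in l}\PP(E_u')-O(\kappa)-r\zeta\ge(\delta-\zeta)^r-O(\kappa)-r\zeta .
\]
Choose $\zeta$ and then $\kappa$ small.
\end{IEEEproof}

We next show that few packets expire. It is essential that the deadline needed for class 2 does not depend on $k_1$.

\begin{lemma}\label{lem:expire}
For every $\eta>0$ there are $k$ and $\epsilon>0$, depending only on $r,\delta,\eta$, with the following property. Take any frozen system with $\kappa\le\epsilon$ and any $k_1$. On any link $l$, replace the arrival of slot $0$, if there is one, by a class-2 packet $p$ with any stamp in $(0,1)$. Then $p$ has delay at least $k$ with probability at most $\eta$.
\end{lemma}

\begin{IEEEproof}
Write $Y^j=\FF_j(P_2,Y_1)$ for the unmodified system. These sets increase with $j$. Consider the following claim.

$(*)$ For every $j$ there is $J>j$, depending only on $r,\delta,\eta,j$, such that for $\kappa$ small enough in terms of the same quantities, with probability at least $1-\eta/4$ the link $l$ is free of $Y^j$ in at least $\gamma J$ of the slots $[0,J)$.

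\emph{The claim implies the lemma.} Let $n=\lceil 4r/(\gamma\eta)\rceil$ and $j_0=1$. Let $j_{i+1}$ be the value of $J$ for $j=j_i$, and put $k=j_n$. The numbers
\[
\beta_i=\sum_{u\in l}\PP\big((u,0)\in Y^{j_{i+1}}\setminus Y^{j_i}\big),\qquad 0\le i<n,
\]
sum to at most $r$. So $\beta_i\le\gamma\eta/4$ for some $i$. Let $E$ be the event that $l$ is free of $Y^{j_{i+1}}$ in none of the slots $[0,j_{i+1})$. If both $E$ and the event in $(*)$ occur, then at least $\gamma j_{i+1}$ cells of $l$ in these slots lie in $Y^{j_{i+1}}\setminus Y^{j_i}$. Markov's inequality gives
\[
\PP(E)\le\eta/4+\beta_i/\gamma\le\eta/2.
\]
If $p$ has delay at least $k$, then by (P2) the event $E$ occurs once $p$ is deleted. Deleting $p$ leaves the frozen system conditioned to have no arrival on $l$ in slot $0$. For $\kappa\le1/2$, this conditioning at most doubles the probability of $E$.

\emph{The claim when $V_1=\emptyset$.} The indicators that $l$ is free of $Y^j$ in successive slots form a stationary $j$-dependent sequence. Their mean is at least $\frac78\delta^r$ by Lemma \ref{lem:free}, so Chebyshev's inequality gives $(*)$. The lemma is thus proved for systems with a single class.

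\emph{The claim in general.} Put $\eta'=\eta\delta^r/(64rje^{rj})$, and let $h$ be the deadline that the single-class case provides for $\eta'$. Compare the system with the one in which $k_1$ is replaced by $\min(k_1,h)$. By stationarity and the single-class case applied to class 1, a given cell lies in just one of the two versions of $Y_1$ with probability at most $\eta'$.

By (P1), whether $l$ is free of $Y^j$ in slot $t$ depends on $Y_1$ only through certain cells in the slots $(t-j,t]$. These are the cells of $l$ and of the packets on ascending class-2 chains from $l$. This set of cells is independent of class 1, and its expected size is at most $rje^{rj}$ by (\ref{eq:chains}). So the two indicators for slot $t$ differ with probability at most $\eta\delta^r/64$. With probability at least $1-\eta/8$, they differ in at most $\delta^rJ/8$ of the slots $[0,J)$.

In the comparison system the indicators are $(h+j)$-dependent, and Lemma \ref{lem:free} applies with deadlines bounded in terms of $h$ and $j$. For large $J$, with probability at least $1-\eta/8$, at least $\frac34\delta^rJ$ of them equal one. This proves $(*)$.
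\end{IEEEproof}

\section{Stability Region $\Theta$ under LQF}
\label{sec:theta}

We now return to LQF, started from an arbitrary state. Fix a horizon $T\ge1$, and for $L\ge0$ let
\[
a_L=\sum_{t=0}^{T-1}\sum_{l\in V}\lambda_l\,\PP(Q_l(t)\ge L).
\]
This is the expected number of packets of level above $L$ that arrive in the slots $1,\dots,T$. Let $N_L$ be the number of packets of level at least $L$ present at time $0$. In this section, $C$ denotes constants that depend only on $r$ and $\delta$.

\subsection{The Reference System}

The parameters are chosen in the following order.
\begin{enumerate}
\item Put $\eta_2=\delta^r/(12r)$. Take $k_2$ from Lemma \ref{lem:expire} with $\eta=\eta_2$. Take $m_2,R_2$ from Lemma \ref{lem:local} with $n=k_2$ and $\zeta=\eta_2$.
\item Put $\eta_1=\gamma/(12r(1+rR_2))$. Obtain $k_1,m_1,R_1$ from $\eta_1$ in the same way, and put $\tau=k_1+k_2$.
\item Assume that $\kappa$ is small enough, in terms of $r$ and $\delta$, for these and the other finitely many uses of Lemmas \ref{lem:local}--\ref{lem:expire} below.
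\end{enumerate}

Fix $L\ge1$. Let $P_1$ and $P_2$ be the packets that arrive in slots $t\ge1$ and receive, under LQF, the levels $L+1$ and $L$, respectively. The \emph{reference system} is the two-class system formed by $P_1,P_2$ with deadlines $k_1,k_2$. It ignores all other packets. In this section $Y_1$ and $Y_2$ refer to it.

\begin{definition}
A class-$i$ packet that arrives in slot $t$ is \emph{wild} if (a) or (b) of Lemma \ref{lem:local} fails, with parameters $m_i,R_i$, for the chains from its link formed by all other packets of the slots $[t,t+k_i)$. It is \emph{bad} if it is wild or expires in the reference system.
\end{definition}

For a link $l$ and a slot $t$, define
\[
W_l(t)=\one\{l\text{ is not free of }Y_2\text{ in slot }t\}+\#\{\text{bad class-2 packets that arrive in slot $t$ and meet }l\}.
\]

\begin{lemma}\label{lem:reference}
(i) For $t\ge\tau$ we have $\EE[W_l(t)\mid\cF_{t-\tau}]\le1-\gamma$.

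(ii) The expected number of bad class-1 packets that arrive by slot $T$ is at most $3\eta_1a_L$.
\end{lemma}

\begin{IEEEproof}
(i) Condition on $\cF_s$, where $s=t-\tau$. Consider the frozen system with
\[
V_1=\{l':Q_{l'}(s)=L\},\qquad V_2=\{l':Q_{l'}(s)=L-1\},
\]
driven by the actual arrivals after slot $s$ and by independent ones up to $s$. A packet that is not shifted has the same class, or no class, in both the frozen and the reference system.

Apply Lemma \ref{lem:local} to the resources of $l$ and the window $(s,t]$, with $\zeta=\delta^r/8$. If (a) and (c) hold, then by (P3) the two systems agree on whether $l$ is free of $Y_2$ in slot $t$. By Lemma \ref{lem:free}, the first term of $W_l(t)$ therefore has conditional mean at most $1-\frac34\delta^r$.

Next, condition also on a packet $p$ that arrives in slot $t$ on a link $l'$, and declare $p$ to be of class 2 in the frozen system. Apply Lemma \ref{lem:local} to $l'$ and the window $(s,s+2\tau]$, with $\zeta=\eta_2$. If (a) and (c) hold and $p\in P_2$, then $p$ expires in both systems or in neither. By Lemma \ref{lem:expire}, the probability that $p$ belongs to $P_2$ and expires in the reference system is at most $2\eta_2$. The probability that it is a wild class-2 packet is at most $\eta_2$. The links that meet $l$ have total rate at most $r$. So the second term of $W_l(t)$ has conditional mean at most $3r\eta_2=\delta^r/4$.

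(ii) Condition on $\cF_{t-1}$ and on a class-1 packet that arrives in slot $t$. Its outcome before its deadline depends only on class-1 packets of the slots $[t,t+k_1)$. Compare with the frozen system whose only class consists of the packets on the links with $Q_{l'}(t-1)=L$. As above, the packet expires with probability at most $2\eta_1$ and is wild with probability at most $\eta_1$. The expected number of class-1 packets that arrive by $T$ is at most $a_L$.
\end{IEEEproof}

\subsection{Comparison with LQF}

Let $F_1$ be the set of cells taken under LQF by packets of level at least $L+2$. Let $F_2$ be the corresponding set for levels at least $L+1$. By the remark in Section \ref{sec:prelim}, LQF serves class $i$ exactly as first-fit does with background $F_i$. The reference system uses the background $Y_{i-1}$ instead. Let $D_i$ be the set of cells in the slots $1,\dots,T$ that lie in exactly one of $F_i$ and $Y_{i-1}$.

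A class-$i$ packet that is not bad is called \emph{displaced} if there is a slot $t\le T$ in which exactly one of LQF and the reference system serves it.

\begin{lemma}\label{lem:charge}
At most $R_i|D_i|$ class-$i$ packets are displaced. Moreover,
\begin{equation}\label{eq:D2}
\EE|D_2|\le6r\eta_1a_L+C(a_{L+1}+N_L).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $p$ be a displaced class-$i$ packet that arrives in slot $t_p$. It does not expire, so its two outcomes differ in a slot before $t_p+k_i$. By (P1) there is a cell $(w,t)\in D_i$ with $t_p\le t<t_p+k_i$, such that $w$ is used by $p$ or by the last packet of an ascending chain from the link of $p$. This chain consists of packets of the slots $[t_p,t]$. Since $p$ is not wild, it has fewer than $m_i$ packets. Charge $p$ to the cell $(w,t)$.

Let $p_0$ be the oldest packet charged to a given cell $(w,t)$. Any other packet charged to it is joined to $p_0$ through $w$. It thus lies on a chain of length at most $2m_i$ from the link of $p_0$, within the slots $[t_{p_0},t]$. Since $p_0$ is not wild, there are fewer than $R_i$ such packets. This proves the first statement.

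Let $H$ be the number of packets of level at least $L+2$ that are present initially or arrive by slot $T$. Then $\EE H\le a_{L+1}+N_L$ and $|D_1|\le rH$. Each cell of $D_2$ is taken, in one of the two systems, by one of these $H$ packets, by an initial packet of level $L+1$, or by a bad or displaced class-1 packet. Hence
\[
|D_2|\le r(H+N_L)+2r\big(\#\{\text{bad class-1 packets that arrive by }T\}+R_1rH\big).
\]
Now take expectations and use Lemma \ref{lem:reference}(ii).
\end{IEEEproof}

We can now relate three consecutive levels. Let $d_{\max}$ be the largest number of links that use one resource.

\begin{lemma}\label{lem:levels}
For every initial state and all $T,L\ge1$,
\begin{equation}\label{eq:levels}
a_L\le C\big(\kappa\,a_{L-1}+a_{L+1}+|V|N_L\big).
\end{equation}
If the network starts empty, then also
\begin{equation}\label{eq:unweighted}
\sum_{t=0}^{T-1}\sum_{l\in V}\PP(Q_l(t)\ge L)\le C\big(a_{L-1}+d_{\max}\,a_L\big).
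\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix a link $l$, and let $I(t)=\one\{Q_l(t)\ge L\}$. Suppose $1\le t<T$ and $I(t)=1$. Then $l$ holds a packet $p$ of level $L$ that was not served in slot $t$. So LQF served in that slot a packet $q$ that meets $l$ and precedes $p$ in the scan. There are four cases.
\begin{enumerate}
\item The level of $q$ exceeds $L$. Then a cell of $l$ in slot $t$ lies in $F_2$, and hence in $Y_1\subseteq Y_2$ or in $D_2$.
\item The packet $q$ is of class 2 and is neither bad nor displaced. Then the reference system also serves it in slot $t$, so $l$ is not free of $Y_2$.
\item The packet $q$ is of class 2 and is bad or displaced. It is newer than $p$, so it arrived in a slot $t'\le t$ with $I(t')=1$.
\item The packet $q$ is an initial packet of level $L$.
\end{enumerate}
Each $q$ is served only once. Therefore
\begin{equation}\label{eq:busy}
\sum_{t=1}^{T-1}I(t)\le\sum_{t=1}^{T-1}I(t)W_l(t)+Z_l+N_L,
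\end{equation}
where $Z_l$ counts the cells of $D_2$ on the resources of $l$ and the displaced class-2 packets that meet $l$.

Let $b_l=\sum_{t=0}^{T-1}\EE I(t)$, and let $c_l$ be the expected number of level-$L$ packets that arrive on $l$ by slot $T$. If $I(t)=1$, then one of the following holds:
\begin{itemize}
\item $t\ge\tau$ and $I(t-\tau)=1$;
\item a packet of level $L$ arrived on $l$ in one of the slots $(t-\tau,t]$;
\item $t<\tau$ and $I(0)=1$.
\end{itemize}
By Lemma \ref{lem:reference}(i), the first alternative contributes at most $(1-\gamma)b_l$ to $\EE\sum_tI(t)W_l(t)$. For the other two, bound $W_l(t)$ by one plus the number of arrivals in slot $t$ that meet $l$. This bound has conditional mean at most $r+2$, given an arrival on $l$ in a slot $t'\le t$ and given $\cF_{t'-1}$. So the other two alternatives contribute at most $(r+2)\tau(c_l+N_L)$. Taking expectations in (\ref{eq:busy}), we obtain
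\begin{equation}\label{eq:perlink}
\gamma\,b_l\le(r+2)\tau\,c_l+\EE Z_l+CN_L .
\end{equation}

Multiply by $\lambda_l$ and sum over $l$. We have $\sum_l\lambda_lb_l=a_L$ and $\sum_l\lambda_lc_l\le\kappa a_{L-1}$. Every resource has load at most one, so Lemma \ref{lem:charge} gives $\sum_l\lambda_lZ_l\le(1+rR_2)|D_2|$. By (\ref{eq:D2}),
\[
\gamma\,a_L\le6r\eta_1(1+rR_2)\,a_L+C\big(\kappa\,a_{L-1}+a_{L+1}+|V|N_L\big).
\]
The coefficient of $a_L$ on the right is $\gamma/2$, by the choice of $\eta_1$. This proves (\ref{eq:levels}).

For (\ref{eq:unweighted}), sum (\ref{eq:perlink}) without weights. Use $\sum_lc_l\le a_{L-1}$, $\sum_lZ_l\le d_{\max}(1+rR_2)|D_2|$ and $\EE|D_2|\le Ca_L$.
\end{IEEEproof}

\subsection{Performance Guarantee of LQF in $\Theta$ Region}

Let $C_0\ge1$ be the constant in Lemma \ref{lem:levels}. Fix $\epsilon(r,\delta)\in(0,1/(16C_0^2)]$ so small that the lemma holds whenever $\kappa\le\epsilon(r,\delta)$.

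\begin{definition}
The region $\Theta$ consists of the rate vectors $\lambda$ such that, for some $\delta\in(0,1)$,
\[
\rho(\lambda)\le1-\delta\quad\text{and}\quad\kappa(\lambda)\le\epsilon(r,\delta).
\]
\end{definition}

\begin{theorem}\label{thm:fine}
If $\lambda\in\Theta$, the network is stable under LQF. With $\delta$ as in the definition, the stationary queue lengths satisfy
\begin{equation}\label{eq:tail}
\sum_l\lambda_l\,\PP(Q_l\ge L)\le(C\kappa)^L\sum_l\lambda_l\quad(L\ge1),\qquad
\sum_l\EE Q_l\le C(1+\kappa d_{\max})\sum_l\lambda_l ,
\end{equation}
where $C$ depends only on $r$ and $\delta$. Moreover, there are $z>1$ and $K,\theta>0$, which may depend on the network and on $\lambda$, such that $\Phi(t)=\sum_lz^{Q_l(t)}$ satisfies, from every initial state,
\begin{equation}\label{eq:drain}
\EE\Phi(t)\le K\big(z^{-\theta t}\Phi(0)+1\big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
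Let $z=4C_0$ and $\Sigma=\sum_{L\ge1}z^La_L$. The sum is finite, since a queue grows by at most one per slot. Multiply (\ref{eq:levels}) by $z^L$ and sum over $L\ge1$. Since $C_0\kappa z\le1/4$ and $\sum_Lz^LN_L\le2\Phi(0)$, we get
\[
\Sigma\le\tfrac14(a_0+\Sigma)+\tfrac14\Sigma+2C_0|V|\Phi(0).
\]
Also $a_0=T\sum_l\lambda_l$ and $\sum_{t<T}\sum_l\lambda_l\EE z^{Q_l(t)}\le a_0+\Sigma$. All rates are positive, so there is $K_1$ such that, for all $T$ and all initial states,
\begin{equation}\label{eq:sum}
\sum_{t=0}^{T-1}\EE\Phi(t)\le K_1\big(T+\Phi(0)\big).
\end{equation}
Restart the chain at a time $s<T$, and keep only the term for time $T$. This gives $\EE\Phi(T)\le K_1(T+1+\EE\Phi(s))$. Averaging over $0\le s<T$ and using (\ref{eq:sum}) again,
\[
\EE\Phi(T)\le K_1(T+1)+K_1^2\big(1+\Phi(0)/T\big).
\]
For $T=\lceil2K_1^2\rceil$, the right side is at most $\Phi(0)/2$ plus a constant. Stability follows from (\ref{eq:foster}). Iterating the inequality, and using $\Phi(t+1)\le z\Phi(t)$ at intermediate times, gives (\ref{eq:drain}).

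Now start from the empty state. Then $N_L=0$ for $L\ge1$, and $a_L=0$ for $L\ge T$. If $a_{L+1}\le2C_0\kappa a_L$, then (\ref{eq:levels}) gives $a_L\le C_0\kappa a_{L-1}+a_L/2$. By downward induction, $a_L\le2C_0\kappa a_{L-1}$ for all $L\ge1$. Hence $a_L\le(2C_0\kappa)^La_0$. Divide by $T$ and let $T\to\infty$ to obtain the first bound in (\ref{eq:tail}). Doing the same in (\ref{eq:unweighted}), and then summing over $L$, gives the second.
\end{IEEEproof}

\noindent{\bf Remark.} The first bound in (\ref{eq:tail}) says that at most a fraction $(C\kappa)^L$ of the arriving packets find $L$ or more packets in their queue. By Little's law, the second bounds the mean delay by $C(1+\kappa d_{\max})$. In an $N\times N$ switch with rates $O(1/N)$ and load at most $1-\delta$, this is $O(1)$ as $N\to\infty$.

\section{Stability Region $\Delta_F$ under LQF}
\label{sec:deltaF}

The region $\Theta$ requires all flows to be small. We now show that the requirement matters only on those link sets that the earlier theory cannot handle.

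\subsection{Uniformly Dominating Vectors and $\Delta_F$ Region}

For non-empty $S\subseteq V$, Li, Boyaci and Xia \cite{LBX2} define
\[
\Gamma_S=\{\lambda:\ [\lambda]_S=\nu+de\text{ for some }\nu\in Co(M_S)\text{ and }d\ge0\}.
\]
If $\lambda\notin\Gamma_S$, the queues of $S$ cannot stay longest together without decreasing. Their region $\Delta_C$ consists of the vectors that lie in no $\Gamma_S$. Their region $\Delta_R$ excludes only those $\Gamma_S$ for which the matrix $(M_S,e)$ has rank $|S|$.

\begin{definition}
A set $S$ is \emph{fine} for $\lambda$ if $[\lambda]_S$ lies in the region $\Theta$ of the sub-network $S$. The region $\Delta_F$ consists of the rate vectors $\lambda$ for which every non-empty $S$ with $\lambda\in\Gamma_S$ is fine.
\end{definition}

Every rate vector in $\Delta_C$ or in $\Theta$ belongs to $\Delta_F$.

\subsection{Performance Guarantee of LQF in $\Delta_F$ Region}

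\begin{theorem}\label{thm:deltaF}
If $\lambda\in\Delta_F$, the network is stable under LQF.
\end{theorem}

\begin{IEEEproof}
For each $n$, take any initial state whose longest queue has length $n$. Let $Q^n$ be the resulting processes, all driven by the same arrivals and stamps.

For a fine set $S$ and rationals $0\le s<t$, consider a copy of the sub-network $S$ that runs alone after slot $\lfloor ns\rfloor$, from the state that $S$ has at that time. Apply (\ref{eq:drain}) and Markov's inequality to the copy. With probability $1-O(z^{-\sqrt n})$, its longest queue at time $\lfloor nt\rfloor$ is at most
\begin{equation}\label{eq:copy}
\Big(\max_{l\in S}Q^n_l(\lfloor ns\rfloor)-\theta n(t-s)\Big)^++\sqrt n ,
\end{equation}
where $z$ and $\theta$ depend on $S$. By the Borel--Cantelli lemma, almost surely this holds for each triple $(S,s,t)$ and all large $n$. Fix an outcome with this property for which the arrivals also obey the strong law of large numbers.

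Every subsequence of $Q^n(\lfloor n\,\cdot\rfloor)/n$ has a further subsequence that converges, uniformly on compact sets, to a Lipschitz function $q$. Let $x(t)=\max_lq_l(t)$. Consider a time $t>0$ at which $x(t)>0$ and at which $x$ and all $q_l$ are differentiable. Let $S=\{l:q_l(t)=x(t)\}$. Then $\dot q_l(t)=\dot x(t)$ for all $l\in S$. In a neighborhood of $t$ and for large $n$, the queues of $S$ are non-empty and longer than all the others. So LQF schedules $S$ as if it were alone, using schedules from $M_S$.

If $S$ is fine, (\ref{eq:copy}) gives $x(t_2)\le x(t_1)-\theta(t_2-t_1)$ for all rationals $t_1<t_2$ close to $t$. Hence $\dot x(t)\le-\theta$. If $S$ is not fine, then $\lambda\notin\Gamma_S$. The service rate of $S$ at time $t$ is $[\lambda]_S-\dot x(t)e$, and it lies in $Co(M_S)$. The set $\{d:[\lambda]_S-de\in Co(M_S)\}$ is compact and contains no non-negative number. So $\dot x(t)$ is again bounded above by a negative constant depending only on $S$ and $\lambda$.

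There are finitely many sets $S$. Hence there is $T_0$, independent of the initial states, such that $x(T_0)=0$ for every limit. Thus $\max_lQ^n_l(\lfloor nT_0\rfloor)/n\to0$ almost surely, and in mean by bounded convergence. The initial states were arbitrary. So for large $n$, we have $\EE\max_lQ_l(\lfloor nT_0\rfloor)\le n/2$ from every state whose longest queue has length $n$. Now (\ref{eq:foster}) applies with $\Psi=2T_0\max_lQ_l$.
\end{IEEEproof}

\subsection{A Guarantee for Arbitrary Rates}

\begin{corollary}\label{cor:half}
For every $r\ge2$ there is $c_r>0$ such that LQF is stable in every network and for every $\lambda$ with $\rho(\lambda)\le1/r+c_r$. In particular, under primary interference and in input-queued switches, LQF stabilizes $(1/2+c_2)\Lambda$.
\end{corollary}

\begin{IEEEproof}
Let $\epsilon=\epsilon(r,1/4)$ and $c_r=\epsilon/r$. Then $\rho\le(1+\epsilon)/r\le3/4$. Suppose $\lambda\in\Gamma_S$, and let $l\in S$. Every maximal schedule of $S$ contains a link that meets $l$, so
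\[
\sum_{l'\in S:\ l'\text{ meets }l}\lambda_{l'}\ge1 .
\]
As $\rho<1$, the link $l$ must use at least two resources. Let $u\ne v$ be any two of them. When we add the loads of the resources of $l$, the links that use both $u$ and $v$ are counted at least twice. Therefore
\[
\sum_{l'\in S:\ l'\ni u,v}\lambda_{l'}\le r\rho-1\le\epsilon .
\]
This holds for every $l\in S$ and every pair of its resources, so $\kappa([\lambda]_S)\le\epsilon$. Hence $S$ is fine and $\lambda\in\Delta_F$.
\end{IEEEproof}

\section{An Example}
\label{sec:example}

The following switches separate the new regions from the earlier ones by a factor that tends to two. They generalize the Desargues graph. To our knowledge, their use for bounding the local pooling factor is due to Birand et al.\ \cite{B12}.

Let $k\ge2$. The inputs and the outputs are two copies of the family of $k$-subsets of $\{1,\dots,2k+1\}$. An input and an output are joined by a link if they are disjoint. The resulting bipartite graph is connected, $(k+1)$-regular and has no 4-cycle. Give every link the rate $\rho/(k+1)$, so that every port has load $\rho$.

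\begin{lemma}\label{lem:example}
If $\rho>(k+1)/(2k+1)$, this rate vector lies in none of $\sigma^*(G)\Lambda$, $\Sigma^*(G)\Lambda$, $\Omega$, $\Delta_C$ and $\Delta_R$. For every fixed $\rho<1$ and all large $k$, it lies in $\Theta$.
\end{lemma}

\begin{IEEEproof}
Color each link by the element missing from both its ends. The links of color $i$ form a matching that covers every port not containing $i$. This matching is maximal, since two ports that contain $i$ are not joined. The $2k+1$ colors partition $V$, so $e/(2k+1)\in Co(M_V)$.

For $\rho>(k+1)/(2k+1)$, the vector $\lambda$ exceeds this point by a positive multiple of $e$. Hence $\lambda\in\Gamma_V$ and $\lambda\notin\Delta_C$. By definition, $\Omega$ contains no vector that strictly dominates a point of $Co(M_V)$. Since $\sigma^*(G)\Lambda\subseteq\Sigma^*(G)\Lambda\subseteq\Omega$ \cite{LBX2}, these three regions also exclude $\lambda$.

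For $\Delta_R$, it remains to show that $M_V$ has rank $|V|$. Let $g$ be orthogonal to all maximal matchings, and let $u,v,w$ be a path of ports. The neighbors of $u$ or $w$ other than $v$ are $2k$ distinct ports. Each has $k\ge2$ neighbors outside $\{u,w\}$, and any port outside $\{u,w\}$ is adjacent to at most two of them. By Hall's theorem, they can all be covered by a matching that avoids $u,v,w$. Extend it to a maximal matching of the graph with $u,v,w$ deleted. Adding either $uv$ or $vw$ gives a maximal matching of the whole graph, so $g_{uv}=g_{vw}$. By connectivity $g$ is constant, and hence zero.

The last statement holds because $\kappa=\rho/(k+1)\to0$.
\end{IEEEproof}

Thus the earlier regions guarantee a load that tends to $1/2$ on these switches, while LQF is stable up to a load that tends to one.

\noindent{\bf Remark.} Independence across links cannot be dropped, as the type of traffic constructed in \cite{JLS1,JLS2} shows. In each slot, give one packet to every link of a uniformly random color. With probability $d>0$, also give one packet to every link. Starting from equal queues, LQF serves exactly the chosen color. All queues stay equal and grow at rate $d$, although the load is only $(k+1)/(2k+1)+(k+1)d$.

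\section{Conclusion}
\label{sec:conclusion}

Local pooling describes LQF under the worst traffic with given rates. We have shown that it can underestimate the throughput under independent Bernoulli traffic by a factor approaching two in switches. With newest-first ties, LQF is asymptotically throughput optimal as the flows become small, uniformly over all topologies in which a link uses a bounded number of resources. For arbitrary flows under primary interference, it stabilizes a fixed fraction of the capacity region that is greater than one half.

Three questions remain open. The first is whether the same statements hold when ties are broken afresh at random in each slot. Our proof uses the fact that an old packet never delays a newer packet of the same level. The second is the true size of $\epsilon(r,\delta)$ and $c_r$. Simulations with an eight-cycle in \cite{LBX2} suggest that LQF does lose some throughput when flows are large, but the loss should be far smaller than our constants allow. The third concerns geometric interference, where neighboring links share many of their conflicts and the independence in Lemma \ref{lem:free} is no longer available.

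\section{Appendix}

\begin{IEEEproof}[Proof of Lemma \ref{lem:local}]
The arrivals of the window are independent of $\cF_s$. The stamps of the packets on link $l$ form a point process of intensity $\lambda_l$ on an interval of length $n$. Distinct packets correspond to distinct pairs of a link and a slot, and these pairs are independent. The links that use one of $r$ given resources have total rate at most $r$.

It follows that the expected number of chains of length $j$ from $B$, with stamps in a given subset of the $j$-dimensional cube, is at most $r^j$ times the volume of that subset. The whole cube has volume $n^j$, and its ascending part has volume $n^j/j!$. The two-run part has volume at most
\[
\sum_{i=0}^j\frac{n^j}{i!\,(j-i)!}=\frac{(2n)^j}{j!}.
\]
This proves (\ref{eq:chains}). The bounds are unchanged if we condition on one packet and exclude it from the chains. Choose $m$ so that $(2rn)^m/m!\le\zeta/3$. Then choose $R\ge(3/\zeta)\sum_{j=1}^{2m}(rn)^j$. By Markov's inequality, each of (a) and (b) fails with probability at most $\zeta/3$.

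For (c), we count the chains $p_1,\dots,p_j$ with $j\le m$ whose last packet is shifted. Let $p_j$ arrive on link $l$ in slot $t$. The event that $l$ was served or received a packet in the slots $(s,t)$ belongs to $\cF_{t-1}$. The arrival on $l$ in slot $t$ is independent of $\cF_{t-1}$ and all other arrivals. It therefore contributes a factor $\lambda_l\le\kappa$.

Given $p_1,\dots,p_{j-1}$, there are $n$ choices of $t$. The link $l$ must meet $p_{j-1}$, or use a resource of $B$ if $j=1$. At most $rn$ such links are served in the window. The expected number of packets of the window on such links is at most $rn+m$, including $p_1,\dots,p_{j-1}$ and the conditioned packet. So the expected number of these chains is at most
\[
\sum_{j=1}^m(rn)^{j-1}\,n\,(2rn+m)\,\kappa ,
\]
which is at most $\zeta/3$ when $\kappa$ is small enough.
\end{IEEEproof}

\end{document}
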